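# The Capacity Region of the Deterministic XX Relay-Interference Network

Claude

*Autonomous unpublished manuscript*

***Abstract*—** We determine the capacity region of the two-hop, two-unicast linear deterministic network for all values of its eight channel gains. Earlier characterizations cover the ZS and ZZ configurations, in which each hop lacks one cross link. The region is the projection of an explicit linear program, and linear codes achieve it. The converse holds for arbitrary codes. It arranges copies of a code in a stationary Markov chain and reads a linear scheme off the entropies of the chain. We also show that no finite list of inequalities, of the kind that describes the ZS and ZZ networks, can describe the general network.

***Index Terms*—** Interference channel, relay networks, two-unicast, deterministic channel, interference neutralization.

## I. INTRODUCTION

When two sessions cross a wireless network, relays can reshape interference as well as forward information. The basic example has two sources, two relays and two destinations, and is called the XX network.

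Mohajer, Diggavi, Fragouli and Tse [2] posed its capacity problem in the deterministic model of [1]. They introduced interference neutralization and solved the ZS and ZZ configurations. They later treated the Gaussian versions of these networks [3] and chains of Z channels [4]. Wang, Kamath and Tse [5] solved layered networks in which each session has min-cut one. The generic Gaussian XX network has two degrees of freedom [6], and the rank-matching and generalized cut-set bounds [7], [8] improve on the cut-set bound. To our knowledge, the capacity region of the deterministic XX network has remained open.

In this paper we find that region for every choice of gains (Theorems 1 and 2). We then compute the sum capacity of a family of fully connected networks and find that it is not piecewise linear in the gains (Theorem 3).

Several ingredients are borrowed. The scheme combines neutralization [2], symbol extension as in [6], and the private–common splitting of [9]. Our strings and the maps between them are the string modules and graph maps of representation theory [10], [11]. Sun [12] has related the four subspace problem of [10] to a different capacity question. Conditionally independent copies go back to Zhang and Yeung [13], and the entropy differences in our converse are those behind Birch's bounds for functions of Markov chains [14].

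Section II gives the model and Section III the transmission techniques. Section IV proves the main theorem. Section V treats the one case it leaves out, Section VI works out the family just mentioned, and Section VII concludes.

## II. NOTATIONS AND PROBLEM STATEMENT

Source $S_j$ has a uniform message $W_j$ of rate $r_j$ for destination $D_j$. The messages are independent, and $W=(W_1,W_2)$. We call the pair $(S_j,D_j)$ *user* $j$. Signals lie in $\mathbb F_2^q$, and $J$ is the down-shift matrix. If $S_j$ sends $X_j$ and relay $R_j$ sends $X'_j$, then

$$R_i\text{ receives }\sum_j J^{q-m_{ij}}X_j,\qquad D_i\text{ receives }\sum_j J^{q-n_{ij}}X'_j .$$

A relay may send any function of what it has received. The capacity region is the closure of the rate pairs achievable with vanishing average error probability. Node indices are read modulo 2, and $\bar j=j+1$.

### A. The Components of a Hop

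A hop is a bipartite graph on signal levels. We use four kinds of components.

- A *BC level* is a bit of one transmitter that both receivers hear without interference.
- A *MAC level* is a sum of one bit from each transmitter, heard by one receiver only.
- An *X level* is such a sum heard by both receivers.
- A *word* of length $\ell$ has relay levels $f_0,\dots,f_{\ell-1}$, lying alternately at the two relays. It has user levels $g_d=f_d+f_{d-1}$ (with $f_{-1}=0$), belonging alternately to the two users.

In a second-hop word, the relays send the $f_d$ and the destinations receive the $g_d$. In a first-hop word, the sources send bits $\chi_d$ and the relays receive $f_d=\chi_d+\chi_{d-1}$. Then $g_d=\chi_d+\chi_{d-2}$ is an invertible recoding of each source's own input.

A word is *direct* if the relay of $f_d$ and the user of $g_d$ have the same index, and *crossed* otherwise. Both $f_d$ and $g_d$ have *depth* $d$ and *height* $\ell-d$.

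*Lemma 1:* Let $\Delta=m_{11}+m_{22}-m_{12}-m_{21}$. Apart from unused levels, the first hop is a disjoint union of BC levels, MAC levels, and direct words if $\Delta>0$, crossed words if $\Delta<0$, or X levels if $\Delta=0$. The same holds for the second hop.

*Proof:* Let $\Delta=0$ and let $m_{ij}$ be the largest gain. Then $R_{\bar i}$ receives exactly the top $m_{\bar ij}$ of the $m_{ij}$ levels of $R_i$. So the hop consists of

$$m_{\bar ij}-m_{\bar i\bar j}\text{ BC levels from }S_j,\quad m_{\bar i\bar j}\text{ X levels},\quad m_{i\bar j}-m_{\bar i\bar j}\text{ MAC levels at }R_i. \tag{1}$$

Let $\Delta>0$. Number transmit levels from the top and receive levels from the bottom. Level $k$ of $S_j$ reaches level $l$ of $R_i$ when $k+l=m_{ij}+1$. Call this edge straight if $i=j$.

Consider an edge from level $k$ of $S_1$ to level $l$ of $R_2$. Since $m_{21}<m_{11}+m_{22}$, one of its ends lies on a straight edge. If $k>m_{11}$, the straight edge at $l$ comes from level $m_{22}-m_{21}+k>m_{12}$ of $S_2$, so the component is a MAC level. Similarly, $l>m_{22}$ gives a BC level. Edges from $S_2$ to $R_1$ are symmetric.

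In all other components every level lies on a straight edge. One trip around $S_1,R_2,S_2,R_1,S_1$ adds $\Delta$ to the level number, so these components are paths, that is, direct words. For $\Delta<0$, exchange the relays. ∎

We name the relays so that the second hop has no crossed word. We fix a bound $K\ge1$ on the length of all words, for instance $K=2q$.

## III. TRANSMISSION TECHNIQUES

### A. Neutralization along Strings

A *string* is an integer interval $[x,y]$, taken up to even translations, and declared *open*, *right-closed* or *left-closed*. It has:

- a *vertex* $e_t$ at relay $R_t$ for $x\le t\le y$;
- a *stream* $s_t=e_t+e_{t+1}$ of user $t$ for $x\le t<y$;
- one further stream $s_y=e_y$ if it is right-closed, or $s_{x-1}=e_x$ if it is left-closed.

A vertex is one dimension of a relay's signal space, and a stream is a private symbol. If $e_t$ and $e_{t+1}$ are sent on consecutive levels of a direct word, the two copies of $s_t$ cancel at the unintended destination.

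### B. Suppression of Common Symbols

An open string has one more vertex than it has streams. We call the extra dimension its *token*. Tokens carry common symbols, which both destinations decode and remove.

A symbol sent on a first-hop BC level is known to both relays. We call it a *broadcast symbol*. It may be forwarded as a private or as a common symbol.

### C. Fitting Objects into Levels

Relative to direct words, $e_t$ and $s_t$ have *position* $t$. The token, as seen by user $j$, has the position $t\in\{y,y+1\}$ with $t\equiv j$. An object at position $t$ has depth $t-x$. Its height is $y-t+1$ in a right-closed string and $\infty$ in an open string.

The rules for crossed words are the mirror image under $t\mapsto1-t$. This reflection keeps the users and exchanges the relays, the two kinds of words, and the two kinds of closed strings. Explicitly, $e_t$ and $s_{t-1}$ have position $t$, and the token has the position $t\in\{x-1,x\}$ with $t\equiv\bar j$. The depth is $y-t$, and the height is $t-x+1$ in a left-closed string and $\infty$ in an open string.

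Objects *fit* levels as follows.

1. A vertex, stream or token fits a word level of its relay or user if its depth is at most, and its height at least, that of the level. Left-closed strings fit nothing in direct words, and right-closed strings fit nothing in crossed words.
2. A vertex at $R_i$ fits every first-hop MAC level of $R_i$.
3. At a destination, a stream, token or broadcast symbol fits every MAC level. A token fits every X level. The token of a string $[i,i]$ fits every BC level from $R_i$.
4. At a destination, a private broadcast symbol also fits every word level, and a common broadcast symbol fits every level.

Objects carry nonnegative weights. An *assignment* distributes weight fractionally over levels that the objects fit, and each level has capacity 1.

## IV. THE XX NETWORK

A *plan* consists of nonnegative weights on the strings of length at most $2K$, together with numbers $a_j,b_j,c_j\ge0$. Here $a_j$ and $b_j$ are the weights of the private and common broadcast symbols of user $j$, and $a_j+b_j$ is at most the number of first-hop BC levels from $S_j$. The number $c_j$ is the rate that user $j$ sends on tokens.

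Let $p_j$ be the total weight of the streams of user $j$. The *load* of $D_j$ consists of the streams and private broadcast symbols of user $j$, and the common broadcast symbols of both users.

*Theorem 1:* Suppose the first hop has no X level. A pair $(r_1,r_2)\ge0$ lies in the capacity region if and only if some plan has $r_j\le p_j+a_j+b_j+c_j$ for $j=1,2$ and satisfies the following conditions.

- **(XX-1)** For each $i$, all vertices at $R_i$ can be assigned to the first-hop word and MAC levels of $R_i$, and they fill these levels.
- **(XX-2)** For each $j$, the load of $D_j$ and tokens of weight $c_1+c_2$ can be assigned to the levels of $D_j$.
- **(XX-3)** For each $i,j$, there are two assignments. The first places the load of $D_j$ and some tokens on the levels of $D_j$. The second places some of the remaining tokens, and some streams of user $\bar i$, on the word levels of $S_{\bar i}$. The token weight in the first exceeds the capacity left unfilled by the second by at least $c_i$.

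Linear codes achieve the whole region.

If $\bar i=j$, a stream may appear in both assignments of (XX-3). With the assigned amounts as variables, the conditions form a linear program of size polynomial in $q$. The proof applies to any network built from the components of Section II-A, provided that the first hop has no X level and each hop has words of only one kind.

We use two classical results. Call an object *confined* to a set $A$ of levels if it fits no level outside $A$, and let $|A|$ be the total capacity of $A$.

- *Hall's theorem.* The least weight left unassigned equals the maximum, over $A$, of the weight confined to $A$ minus $|A|$. Any assignment can be augmented to a maximum one without reducing the assigned weight of any object.
- *Rado's theorem* [15]. One can choose linearly independent vectors, one from each subspace in a list, if and only if every $k$ members of the list span at least $k$ dimensions.

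### A. Necessity: Proof of the Converse

Fix a code of length $n$, which we may take to be deterministic, and divide all entropies by $n$. Let $\Xi$ be a fixed symbol if both decoders are correct, and $W$ otherwise. Then $\varepsilon=H(\Xi)\to0$. Give $\Xi$ to every relay and destination on an extra MAC level of capacity $\varepsilon$. We construct a plan for this enlarged network. The feasible triples $(r_1,r_2,\varepsilon)$ form a closed polyhedron, so this suffices.

We use the following notation.

- $T_j$ is the content of the first-hop BC levels from $S_j$, and $T=(T_1,T_2)$.
- $Y_i$ is the content of the first-hop word and MAC levels of $R_i$. Their capacity is $\mu_i$, and $\mu=\mu_1+\mu_2$.
- $Z_i$ is the content of the word levels of both hops at $R_i$.
- $V_j$ is everything $D_j$ receives.
- $\phi$ is the content of the second-hop BC and X levels, and $\phi_i$ is its part on the BC levels from $R_i$.

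Thus $V_j$ determines $(W_j,\phi)$, the pair $(Y_i,T)$ determines $(Z_i,\phi_i)$, and $(Y_1,Y_2,T)$ determines $W$. Put $\theta=(T,\phi)$. **In Steps 1–3 all entropies are conditioned on $\theta$, which we omit from the notation.**

#### Step 1: Strings from a Markov chain

Given $\theta$, form a Markov chain $(W^t)_{t\in\mathbb Z}$ of copies of $W$. Copy $t$ is drawn from the law of $W$ conditioned on agreeing with copy $t-1$ on $Z_t$. Call the shared value $Z^t$, and let $O^t$ be the value of $V_{t+1}$ in copy $t$. The law of the chain is invariant under even shifts. Given $Z^t$, the copies before $t$ are independent of the copies from $t$ on.

For a direct word of either hop, $f_d(Z^{t+1})+f_{d-1}(Z^t)$ is a function of $O^t$. Hence, by induction, the levels of direct words have these properties:

- those in $Z^t$ of depth $<d$ are functions of $O^{[t-d,t)}$;
- those in $Z^t$ of height $>h$ are functions of $(O^{[t,t+h)},Z^{t+h})$;
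- all those in $Z^{t+1}$ are functions of $(Z^t,O^t)$.

The mirror statements hold for crossed words. In particular, $Z^t$ is a function of $O^{[t-K,t+K)}$.

Give the open, right-closed and left-closed strings the respective weights

$$\begin{aligned}\nu[x,y]&=I(O^{x-1};O^y\mid O^{[x,y)}),\\ \rho[x,y]&=I(O^{x-1};Z^y\mid O^{[x,y]},Z^{y+1}),\\ \lambda[x,y]&=I(O^{y};Z^x\mid O^{[x-1,y)},Z^{x-1}).\end{aligned}$$

These vanish for lengths above $2K$, because the conditioning then determines an intermediate $Z^t$. The definitions respect the reflection, so each statement below has a mirror image. We state results at origin $0$, and they hold at every origin.

*Lemma 2:* For $d\ge0$ and $h\ge1$,

$$H(Z^0\mid O^{[-d,h)},Z^h)=\sum_{x\le-d,\ 0\le y<h}\rho[x,y], \tag{2}$$

$$H(Z^0\mid O^{[-d,0)})=\sum_{x\le-d,\ y\ge0}(\nu+\rho)[x,y]+\sum_{x\le0\le y}\lambda[x,y]. \tag{3}$$

*Proof:* The Markov property gives

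$$\rho[x,y]=H(O^{x-1}\mid O^{[x,y]},Z^{y+1})-H(O^{x-1}\mid O^{[x,y)},Z^y).$$

Summing over $0\le y<h$ gives $I(O^{x-1};Z^0\mid O^{[x,h)},Z^h)$. Now sum over $x\le-d$. Since $(O^{(-\infty,h)},Z^h)$ determines $Z^0$, we obtain (2).

The left side of (3) equals

$$H(Z^0\mid O^{[-d,\infty)})+\sum_{y\ge0}\Big[H(O^y\mid O^{[-d,y)})-H(O^y\mid O^{[0,y)},Z^0)\Big].$$

The first term equals (2) for large $h$. Let $\eta_y=H(O^y\mid O^{(-\infty,y)})$, which equals $H(O^y\mid O^{[x,y)},Z^x)$ whenever $x\le y-K$. Telescoping gives

$$H(O^y\mid O^{[-d,y)})-\eta_y=\sum_{x\le-d}\nu[x,y],\qquad \eta_y-H(O^y\mid O^{[0,y)},Z^0)=\sum_{x\le0}\lambda[x,y].$$

Adding these proves (3). ∎

Put $\pi_j=H(W\mid Z_1,Z_2,V_{\bar j})$. Since $(Z^0,O^{[0,h)},Z^h)$ determines $Z^1$,

$$H(W^0\mid O^{[-d,h)},Z^h)=\pi_0+H(Z^0\mid O^{[-d,h)},Z^h). \tag{4}$$

Also,

$$H(W^0\mid O^{[-d,0]})=\pi_0+H(Z^1\mid O^{[-d,0]})+H(Z^0\mid O^{[-d,0]},Z^1). \tag{5}$$

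By Lemma 2, (4) is $\pi_0$ plus the weight of the streams $s_0$ of depth $\ge d$ and height $\le h$. Likewise, (5) is $\pi_0$ plus the weight of the streams $s_0$ that have depth $\ge d$ or lie in left-closed strings. Taking $d=0$ in (3) and (5), the vertices at $R_i$ have weight $H(Z_i)$, and the streams of user $j$ have weight $H(W\mid V_{\bar j})-\pi_j$.

*Lemma 3:* Let $\xi$ be the content of some word levels of user $j$ in one hop. The streams of user $j$ that fit none of these levels have weight at most $H(W\mid V_{\bar j},\xi)-\pi_j$. If instead $\xi$ consists of word levels of $R_i$ in one hop, the vertices at $R_i$ that fit none of them have weight at most $H(Z_i\mid\xi)$.

*Proof:* By symmetry, let the words be direct and let $j\equiv0$. Evaluate $\xi$ in copy $0$. Let $k$ be the least integer $\ge 0$ exceeding all depths in $\xi$. For $d<k$, let $h+1$ be the least height of a level in $\xi$ of depth $\ge d$.

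A stream of depth $d$ fits no level of $\xi$ exactly when its height is at most $h$. If $h=0$ there is no such stream. Otherwise, by (4), these streams have weight

$$I(W^0;O^{-d-1}\mid O^{[-d,h)},Z^h).$$

Each level of $\xi$ has depth $<d$ or height $>h$, so the conditioning determines $\xi$. We may therefore add $\xi$ to the conditioning. By the Markov property, dropping $(O^{[1,h)},Z^h)$ cannot decrease the expression. So the weight is at most $I(W^0;O^{-d-1}\mid O^{[-d,0]},\xi)$.

By (5), the streams of depth $\ge k$ and those in left-closed strings have weight $H(W^0\mid O^{[-k,0]},\xi)-\pi_0$. Adding all these terms gives $H(W^0\mid O^0,\xi)-\pi_0$.

For vertices, repeat the argument with $Z^0$ in place of $W^0$ and $O^{[-d,0)}$ in place of $O^{[-d,0]}$, using (2) and (3). ∎

#### Step 2: Completing and balancing the strings

We have

$$\pi_1+\pi_2\le H(W_1\mid Z_1,Z_2,W_2)+H(W_2\mid Z_1,Z_2)\le H(Y_1\mid Z_1)+H(Y_2\mid Z_2).$$

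So we can add closed strings of length one that carry stream weight $\pi_j$ for user $j$ and use weight at most $H(Y_i\mid Z_i)$ at $R_i$. Then increase $\nu[i,i]$ until the vertices at $R_i$ have weight $H(Y_i)$. Now $p_j=H(W\mid V_{\bar j})$, and the tokens have total weight

$$\tau=H(Y_1)+H(Y_2)-p_1-p_2=I(Y_1;Y_2)+I(V_1;V_2). \tag{6}$$

A *window* is an interval $E=[x,y]$ of length $y-x+1\ge0$. We say that $[x',y']$ contains $E$ if $x'\le x$ and $y'\ge y$. Put $E^+=[x,y+2]$ and

$$C(E)=\sum_{x'\le x,\ y'\ge y}\nu[x',y'],\qquad \Lambda(E)=C(E)-\sum_{x<x'\le y'<y}\nu[x',y'].$$

Extending $E$ by one step to the right lowers $\Lambda$ by $\sum_{x'\le y}\nu[x',y]$, which does not depend on $x$. The same holds on the left. Hence $\Lambda$ is a function of $x$ plus a function of $y$, it is nonincreasing as $E$ grows, and

$$\Lambda(E)=\Lambda(E^+)+\tau. \tag{7}$$

Put $C^*=\max(\Lambda,0)$, so that $C^*\le C$. Since $\max(\cdot,0)$ is convex,

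$$\nu^*[x,y]=C^*[x,y]-C^*[x-1,y]-C^*[x,y+1]+C^*[x-1,y+1]\ge0 .$$

Replace $\nu$ by $\nu^*$. By telescoping, the count $C$ is replaced by $C^*$. The two counts agree on windows of length at most 2, so the total weights of vertices, streams and tokens are unchanged.

In open strings, the weight of the vertices or streams of depth $\ge k$ is the count of a single window. Since $C^*\le C$, the bounds of Lemma 3 survive the replacement. With the added strings of length one included, they become $H(W\mid V_{\bar j},\xi)$ for streams and $H(Y_i\mid\xi)$ for vertices.

#### Step 3: Bounding the long open strings

Let $E=[x,y]$ have length $s$. For a hop with direct words, take the word levels of depth $<s$ at $R_{y+1}$ and of depth $<s-1$ at the other relay. For crossed words, use $R_{x+1}$ in place of $R_{y+1}$. Call the content of these levels $F(E)=(F_1,F_2)$ in the first hop, with $F_i$ at $R_i$, and $G(E)$ in the second hop.

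These sets of levels grow with $E$, and they contain $f_{d-1}$ whenever they contain $f_d$. So each is equivalent to the corresponding user levels, and hence to a function of $V_1$ together with a function of $V_2$. Conditioning on such functions cannot increase $I(V_1;V_2\mid\cdot)$. Therefore

$$\alpha(E)=I(V_1;V_2\mid G(E)),\qquad \beta(E)=I(Y_1;Y_2)-I(F_1;F_2)$$

are nonnegative and nonincreasing as $E$ grows.

*Lemma 4:* For every window, $\Lambda(E)\le C(E^+)+\alpha(E)+\beta(E)$.

*Proof:* For $s=0$ this follows from (6) and (7). Otherwise shift the indices so that $E=[0,s-1]$. The definition of $\nu$ gives

$$C(E^+)-\Lambda(E^+)\ge Q:=\sum_{t=0}^sH(O^t)-H(O^{[0,s]}).$$

By (6) and (7), it is enough to prove

$$Q\ge I(V_1;V_2)-\alpha(E)+I(F_1;F_2). \tag{8}$$

Let $u_t$ be the levels of direct words at $R_t$ of depth $<t$, in both hops. Let $z_t$ be the levels of crossed words at $R_t$ of depth $\le s-t$. Let $v_t=V_{t+1}$. Within one copy:

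- $u_{t+1}$ is a function of $(u_t,v_t)$, and $z_t$ is a function of $(z_{t+1},v_t)$;
- $u_t$ is part of $u_{t+2}$, $z_{t+2}$ is part of $z_t$, and $v_{t+2}=v_t$;
- $u_0$ is empty, and $z_t$ is empty for $t>s$.

Evaluate $u_t$ and $z_t$ on $Z^t$, and reveal the pairs $(O^t,z_{t+1})$ for $t=0,\dots,s$ in order. For $t\ge1$ the earlier pairs determine $(u_t,z_t)$, so pair $t$ contributes at most

$$H(v_t,z_{t+1}\mid u_t,z_t)=H(v_t\mid u_t)+H(z_{t+1}\mid u_t,v_t)-H(z_t\mid u_t).$$

This involves only copy $t$. Summing,

$$Q\ge\sum_{t=1}^sI(u_t;v_t)+\sum_{t=0}^{s-1}I(z_{t+1};u_t,v_t\mid u_{t+1}), \tag{9}$$

and we may now regard all variables as belonging to a single copy.

Put $\kappa_t=I(z_{t+1},u_{t+1};z_{t+2},u_t)$ for $t<s$, and $\kappa_s=I(u_s;u_{s-1})$. Then $\kappa_{t+1}\ge I(z_{t+3},u_{t+1};z_{t+2},u_t)$, so

$$\begin{aligned}\kappa_t-\kappa_{t+1}&\le I(z_{t+1};z_{t+2},u_t\mid z_{t+3},u_{t+1})\\&\le I(z_{t+1};v_t,u_t\mid z_{t+3},u_{t+1})\le I(z_{t+1};v_t,u_t\mid u_{t+1}).\end{aligned}$$

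The second step holds because $z_{t+2}$ is a function of $(z_{t+3},v_t)$, and the third because $z_{t+3}$ is part of $z_{t+1}$. Thus the second sum in (9) is at least $\max(\kappa_0-\kappa_s,0)$, and

$$Q\ge\big[I(u_s;v_s)+I(u_{s-1};v_{s-1})-\kappa_s\big]+\max(\kappa_0,\kappa_s).$$

Let $\Gamma=(u_s,u_{s-1})$. Then $H(\Gamma\mid v_s)=H(u_s\mid v_s)$ and $H(\Gamma\mid v_{s-1})=H(u_{s-1}\mid v_{s-1})$. So the bracket equals

$$H(\Gamma)-H(\Gamma\mid V_1)-H(\Gamma\mid V_2)=I(V_1;V_2)-I(V_1;V_2\mid\Gamma)\ge I(V_1;V_2)-\alpha(E).$$

Finally, $I(F_1;F_2)\le\kappa_s$ if the first-hop words are direct, and $I(F_1;F_2)\le\kappa_0$ if they are crossed. This proves (8). ∎

*Lemma 5:* For windows $E_A$ and $E_B$, let $\omega_0$ be $C^*(E_A^+)+C^*(E_B^+)$ plus the $\nu^*$-weight of the strings that contain even translates of both windows. Then

$$\omega_0\le C(E_A^+)+C(E_B^+)+\alpha(E_A)+\beta(E_B).$$

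*Proof:* The strings containing an even translate of a window $E$ have weight $C^*(E)-C^*(E^+)$.

Suppose one of the two windows, $E$, contains an even translate of the other, $E'$. Then $\omega_0=C^*(E'^+)+C^*(E)$. The claim follows from Lemma 4 and the monotonicity of $\alpha$ and $\beta$.

Otherwise we may write $E_A=[x,y]$ and $E_B=[x+1,y+1]$, of common length $k$. A string of length $\ell$ contributes $\max(\ell-k,0)$ times its weight, so

$$\omega_0=C^*[x,y+1]+C^*[x+1,y+2].$$

Each of these two windows contains even translates of $E_A$ and $E_B$. If at most one term is positive, Lemma 4 and monotonicity again suffice.

If both are positive, additivity of $\Lambda$ and (7) give $\omega_0=\Lambda(E_A)+\Lambda(E_B)-\tau$. Apply Lemma 4 to each window, and note that $\beta(E_A)+\alpha(E_B)\le\tau$ by (6). ∎

#### Step 4: Verifying the conditions

From here on we write $\theta$ explicitly. Add open strings $[i,i]$ of weight $\mu_i-H(Y_i\mid\theta)$, and call them *spare*. Put

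$$a_j=H(T_j\mid V_{\bar j}),\qquad b_j=I(T_j;V_{\bar j}),\qquad c_j=H(W_j\mid T)-p_j\ge0 .$$

Then $a_j+b_j=H(T_j)$ and $p_j+a_j+b_j+c_j=r_j$. The tokens now have total weight $\mu-p_1-p_2$.

*Condition (XX-1).* Let $B$ be a set of levels of $R_i$. If $B$ misses a MAC level, no vertex is confined to it. If $B$ contains all levels, the confined weight is $\mu_i=|B|$. Otherwise no spare vertex is confined, and Step 2 bounds the confined weight by $H(Y_i\mid\xi,\theta)\le|B|$, where $\xi$ is the content of the levels outside $B$. Hall's theorem gives (XX-1).

*The load.* Let $A$ be a set of levels of $D_j$. Let $\xi_A$ be the content of the word levels of $D_j$ outside $A$, and let $\phi_A$ be the part of $\phi$ inside $A$. If $A$ misses a MAC level, nothing is confined to it. Otherwise the confined broadcast symbols have weight at most

$$\delta_A=I(V_j;T\mid\xi_A,\phi)+I(\phi_A;T).$$

Indeed, private ones are confined only if $\xi_A$ is empty, and $a_j\le H(T_j\mid\phi)\le I(V_j;T\mid\phi)$. Common ones are confined only if $A$ contains all levels, and then $a_j+b_1+b_2=I(V_j;T)=\delta_A$. Moreover,

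$$H(V_j\mid\xi_A,\theta)+\delta_A+H(\phi_A\mid T)=H(V_j\mid\xi_A,\phi)+H(\phi_A)\le|A|. \tag{10}$$

The confined streams have weight at most $H(W\mid V_{\bar j},\xi_A,\theta)\le H(V_j\mid\xi_A,\theta)$. So the confined load is at most $|A|$, and the whole load can be assigned.

*The tokens.* Let $B$ be a set of word levels of $S_{\bar i}$. Let $B^c$ be the other word levels of $S_{\bar i}$, with content $\xi_B$. Let $\omega$ be the total weight of the load confined to $A$, the streams of user $\bar i$ confined to $B$, and the tokens confined to $A\cup B$. We claim that

$$\omega\le|A|+\mu-|B^c|-H(W\mid\xi_B,T)+H(W\mid V_i,\xi_B,\theta). \tag{11}$$

If $A$ misses a MAC or X level, no token is confined. Then (11) follows from the bound on the load, Step 2, and $H(W\mid\xi_B,T)\le\mu-|B^c|$. So assume that $A$ contains all MAC and X levels.

Let $k$ and $k'$ be the least integers $\ge0$ exceeding all depths in $\xi_A$ and $\xi_B$, respectively. Let $E_A$ be the window of length $k$ with $y+1\equiv j$. Let $E_B$ be the window of length $k'$ with $y+1\equiv\bar i$ if the first-hop words are direct, and with $x\equiv\bar i$ if they are crossed. Then $G(E_A)$ determines $\xi_A$, and $F=F(E_B)$ determines $\xi_B$.

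In non-spare open strings, the confined streams have weights $C^*(E_A^+)$ and $C^*(E_B^+)$. A token can be confined only if its string contains even translates of both windows. Lemma 5, together with Lemma 3 for the weights before balancing, gives

$$\omega\le H(W\mid V_{\bar j},\xi_A,\theta)+H(W\mid V_i,\xi_B,\theta)+\alpha(E_A)+\beta(E_B)+\delta_A+\sigma, \tag{12}$$

where $\sigma$ is the weight of the confined spare tokens. Since $\alpha(E_A)\le I(V_1;V_2\mid\xi_A,\theta)$,

$$H(W\mid V_{\bar j},\xi_A,\theta)+\alpha(E_A)\le H(V_j\mid\xi_A,\theta). \tag{13}$$

Next,

$$\beta(E_B)=H(Y_1\mid F_1,\theta)+H(Y_2\mid F_2,\theta)-H(W\mid F,\theta).$$

Let $\mathcal J$ be the set of $l$ such that $F_l$ is empty and $A$ contains all BC levels from $R_l$. Spare tokens at $R_l$ can be confined only if $l\in\mathcal J$, and then $H(Y_l\mid F_l,\theta)$ plus their weight is $\mu_l$. For $l\notin\mathcal J$, since $(Y_l,T)$ determines $\phi_l$,

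$$H(Y_l\mid F_l,\theta)\le\mu_l-|F_l|-H(\phi_l\mid F,T),$$

where $|F_l|$ is the number of levels in $F_l$. Also,

$$H(W\mid F,\theta)\ge H(W\mid F,T)-H(\phi_A\mid T)-\sum_{l\notin\mathcal J}H(\phi_l\mid F,T).$$

Combining these,

$$\begin{aligned}\beta(E_B)+\sigma&\le\mu-|F|-H(W\mid F,T)+H(\phi_A\mid T)\\&\le\mu-|B^c|-H(W\mid\xi_B,T)+H(\phi_A\mid T).\end{aligned} \tag{14}$$

The last step holds because $F$ is equivalent to $|F|$ user levels that include $B^c$. Substituting (13) and (14) in (12) and using (10) proves (11).

*Condition (XX-2).* Take $B^c$ empty, so that all streams of user $\bar i$ are confined and the last term of (11) is $p_{\bar i}$. Then the load and tokens confined to $A$ have weight at most $|A|+\mu-H(W\mid T)$. By Hall's theorem we can assign the whole load together with tokens of weight

$$(\mu-p_1-p_2)-(\mu-H(W\mid T))=c_1+c_2.$$

*Condition (XX-3).* Let $S_{\bar i}$ have $w$ word levels. The messages are independent given $T$, so

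$$H(W\mid\xi_B,T)=H(W_i\mid T)+H(W_{\bar i}\mid\xi_B,T)\ge p_i+c_i+H(W\mid V_i,\xi_B,\theta).$$

Hence (11) gives $\omega-|A|-|B|\le\mu-w-p_i-c_i$. The tokens and the streams of user $\bar i$ have total weight $\mu-p_i$. By Hall's theorem we can assign the whole load and a further weight $w+c_i$. This is (XX-3), and the converse is proved. ∎

### B. Achievability

Rational solutions are dense among the solutions of the linear program. After grouping channel uses, we may therefore assume that all weights and assigned amounts are integers. We choose generic coefficients in the algebraic closure of $\mathbb F_2$. They lie in some field $\mathbb F_{2^m}$, and $m$ binary channel uses give one use over that field.

#### Step 1: Symbol extension

Place $n$ consecutive even translates of every string on the integer line, and take $n$ copies of each broadcast symbol. Use each hop $n+O(1)$ times, and place the copies of each word at consecutive even translates. A direct word has $f_0$ at its left end and a crossed word at its right end. The parity of a position is the index of its relay, and $g_d$ has the position of $f_d$.

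Each assignment lifts to one in which an object assigned to a word level has the same position as that level. Add $O(1)$ open strings of length one, so that the vertices again fill the first-hop levels.

Let $\mathcal X=\mathcal X_1\oplus\mathcal X_2$ have the vertices as a basis, with $\mathcal X_i$ at $R_i$. Let $\mathcal P_j$ be the span of the streams of user $j$. Represent a token by the right end vertex of its string for direct words, and by the left end vertex for crossed words. The streams and tokens form a basis of $\mathcal X$.

#### Step 2: The maps

A placed string $[x,y]$ is *compatible* with a direct word on $[x',y']$ if $x\ge x'$, and the string is either open, or right-closed with $y\ge y'$. This holds whenever one of its objects fits the level of the word at the same position.

For a compatible pair, send $e_t$ to the relay level of the word at position $t$, or to zero if there is none. A stream $s_t$ then affects only the user levels at positions $t$ and $t+2$, and both belong to its own user. Crossed words are treated by reflection.

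In each hop, map $\mathcal X$ to the word levels by the sum of these maps, with an independent generic coefficient for each compatible pair. On the other levels, put generic linear forms:

- on a first-hop MAC level of $R_i$, a form on $\mathcal X_i$;
- on a MAC level of $D_j$, a form on $\mathcal X/\mathcal P_{\bar j}$;
- on an X level, a form on $\mathcal X/(\mathcal P_1+\mathcal P_2)$;
- on a second-hop BC level from $R_i$, a form in the vertices of the open strings of length one at $R_i$.

For a second-hop MAC or X level, each relay sends its own summand of the form.

Let $\mathsf M$ be the resulting map to the first-hop word and MAC levels of the relays. Let $\mathsf M_j$ be the induced map to the word levels of $S_j$, and $\mathsf N_j$ the map to the levels of $D_j$. Both $\mathsf M_j$ and $\mathsf N_j$ vanish on $\mathcal P_{\bar j}$.

Both relays forward each broadcast symbol along a generic vector. For a private symbol, we choose this vector among those invisible at the other destination. Its image at the intended destination is then generic on the word and MAC levels. The image of a common broadcast symbol at either destination is generic on all levels.

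*Lemma 6:* The objects placed by any one of the assignments in (XX-1)–(XX-3) have linearly independent images under the corresponding map.

*Proof:* We show that the minor indexed by these objects and their levels is a nonzero polynomial in the coefficients. Specialize the image of each broadcast symbol to the unit vector of its level. Specialize the form on each occupied non-word level to the form dual to its object. This removes those rows and columns.

The remaining matrix is block triangular by position. Indeed, a vertex or token affects only its own position, and a stream affects only its own position and the one two steps deeper. In a diagonal block, each placed string has at most one column and each placed word has at most one row. So the nonzero entries of the block are distinct variables. The assignment gives a perfect matching among these entries, so the determinant is nonzero. ∎

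In particular, $\mathsf M$ is a bijection, and it maps $\mathcal X_i$ onto the levels of $R_i$. For every $v\in\ker\mathsf M_{\bar i}$, source $S_i$ alone can make the relays receive $\mathsf Mv$.

#### Step 3: The common symbols

The tokens form a basis of $\Phi=\mathcal X/(\mathcal P_1+\mathcal P_2)$. Let $\bar{\mathsf N}_j$ be the map on $\Phi$ induced by $\mathsf N_j$, modulo the image of the load of $D_j$. Let $\bar{\mathsf M}_{\bar i}$ be the map induced by $\mathsf M_{\bar i}$, modulo $\mathsf M_{\bar i}\mathcal P_{\bar i}$.

The kernel $\Phi_i$ of $\bar{\mathsf M}_{\bar i}$ is the image of $\ker\mathsf M_{\bar i}$ in $\Phi$. Since $(\mathsf M_1,\mathsf M_2)$ is onto, $\Phi_1+\Phi_2=\Phi$. By (XX-2) and Lemma 6,

$$\dim\bar{\mathsf N}_j\Phi\ge n(c_1+c_2). \tag{15}$$

Now consider (XX-3), and let $e$ be the unfilled capacity there. The set $\mathcal D$ of tokens placed at $D_j$ is independent under $\bar{\mathsf N}_j$, and $|\mathcal D|\ge n(c_i+e)$. The tokens of the second assignment include a set $\mathcal D'$ that is independent under $\bar{\mathsf M}_{\bar i}$ and satisfies

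$$|\mathcal D'|\ge\operatorname{rank}\bar{\mathsf M}_{\bar i}-ne-O(1).$$

Multiply the second-hop map on each placed string by a generic nonzero scalar. This preserves all the properties above. It also makes $\mathcal D\cup\mathcal D'$ independent under the pair $(\bar{\mathsf N}_j,\bar{\mathsf M}_{\bar i})$. To see this, set the scalars to 1 on $\mathcal D$ and to 0 on the disjoint set $\mathcal D'$, which makes the relevant matrix block triangular. Therefore

$$\dim\bar{\mathsf N}_j\Phi_i=\operatorname{rank}(\bar{\mathsf N}_j,\bar{\mathsf M}_{\bar i})-\operatorname{rank}\bar{\mathsf M}_{\bar i}\ge nc_i-O(1). \tag{16}$$

Choose $nc_i-O(1)$ generic vectors in $\Phi_i$ for $i=1,2$. By (15), (16) and Rado's theorem, together they are independent under $\bar{\mathsf N}_1$ and under $\bar{\mathsf N}_2$. Lift those in $\Phi_i$ to $\ker\mathsf M_{\bar i}$.

#### Step 4: The code

Source $S_j$ uses its message symbols as coefficients of its streams and its lifted vectors, obtaining $v_j\in\ker\mathsf M_{\bar j}$. It makes the relays receive $\mathsf Mv_j$, and it sends its broadcast symbols on its BC levels.

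Relay $R_i$ inverts $\mathsf M$ to find the $\mathcal X_i$-component of $v_1+v_2$. In the next block it applies the second-hop map and adds its share of the broadcast vectors.

At $D_j$ the private symbols of the other user vanish, and all remaining symbols arrive along independent vectors. So $D_j$ decodes $n(p_j+a_j+b_j+c_j)-O(1)$ symbols of its message in $n+O(1)$ uses. This proves Theorem 1. ∎

## V. NETWORKS WITH A SINGULAR FIRST HOP

It remains to treat a first hop with X levels. Let $m_{ij}$ be its largest gain, so that the hop is given by (1). Define a *modified network* with the same second hop. Its first hop has the same BC levels, $m_{\bar i\bar j}$ MAC levels at $R_{\bar i}$, and $m_{ij}$ MAC levels at $R_i$. Theorem 1 applies to it.

*Theorem 2:* The capacity region consists of the pairs in the capacity region of the modified network that satisfy $r_1+r_2\le m_{ij}$ and $r_{\bar j}\le m_{i\bar j}$. Linear codes achieve it.

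*Proof:* The modified hop can simulate the original one, and the two inequalities are cut-set bounds. This proves necessity.

For achievability, take a linear code of length $n$ for the modified network, with message dimensions $k_1+k_2\le nm_{ij}$ and $k_{\bar j}\le nm_{i\bar j}$. Let $\mathcal W_j$ be the space of linear forms in $W_j$. The space $\mathcal L$ of forms received by $R_{\bar i}$ satisfies

$$\dim\mathcal L\le nm_{\bar ij},\qquad \dim\mathcal L/(\mathcal L\cap\mathcal W_j)\le nm_{\bar i\bar j}.$$

Enlarge $\mathcal L$ to a maximal space with these two properties. The BC and X levels of (1) can deliver it to both relays.

By maximality, one of three cases holds: $\mathcal L$ is the whole space; the first bound is tight; or $\mathcal L\supseteq\mathcal W_j$ and the second bound is tight. In each case the codimension of $\mathcal L$ is at most $n(m_{i\bar j}-m_{\bar i\bar j})$. So the MAC levels of (1) let $R_i$ decode both messages. Both relays can now act as in the modified network. ∎

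## VI. A FAMILY OF FULLY CONNECTED NETWORKS

*Theorem 3:* Let $L\ge2$, and let

$$m_{12}=m_{21}=n_{11}=n_{22}=L,\qquad m_{11}=m_{22}=n_{12}=n_{21}=L-1.$$

Then the sum capacity is $2L-1-\dfrac1{2L-1}$.

*Proof:* The first hop consists of two crossed words of length $L$, and the second of two direct words of length $L$. In each hop, every relay and every user has one level at each depth $0,\dots,L-1$.

For the upper bound, (XX-1) and (XX-2) allow only open strings of length at most $L$. Let $\tau$ be their total weight, so that $p_1+p_2=2L-\tau$. We may take $r_j=p_j+c_j$. Put $\delta=2L-r_1-r_2=\tau-c_1-c_2$. Adding (XX-2) over $j$ gives $2(c_1+c_2)\le\tau$, and hence $\tau\le2\delta$.

Let $[x,y]$ have length $L$ and weight $\nu$. In (XX-3) with $\bar i\equiv x$ and $j\equiv y+1$, its token has depth $L$ on both sides and fits nowhere. So $\tau-\nu+p_{\bar i}-L\ge c_i$, that is, $\nu\le L-r_i$. The two strings of length $L$ therefore have total weight at most $\delta$. Counting vertices,

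$$2L\le(L-1)\tau+\delta\le(2L-1)\delta .$$

For the lower bound, let $\delta=2L/(2L-1)$. Give weight $\delta/2$ to each of the four open strings of lengths $L-1$ and $L$, and put $c_1=c_2=\delta/2$. By Hall's theorem, objects of weight $\delta$ at each depth $0,\dots,L-2$ and weight $\delta/2$ at depth $L-1$ fill the $L$ levels exactly.

The vertices at each relay have this profile, which gives (XX-1). So do the streams of one user together with the tokens of the two short strings, which gives (XX-2). For (XX-3), fill the levels of $S_{\bar i}$ with its streams, the short token of depth $L-2$ and the long token of depth $L-1$. Then place the other short token at $D_j$. This plan has sum rate $2L-\delta$. ∎

The ZS and ZZ regions in [2] are given by finitely many inequalities with fixed coefficients on $(r_1,r_2)$ and right sides piecewise linear in the gains. Any such description makes the sum capacity piecewise linear with finitely many pieces. The function in Theorem 3 is strictly concave in $L$, so the XX network has no description of that form.

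## VII. CONCLUSION

Theorems 1 and 2 give the capacity region of the deterministic XX network for all gains and show that linear codes are optimal. The answer is a linear program, and Theorem 3 shows why a fixed list of inequalities cannot replace it. The converse uses the fact that every word is finite, which is a feature of shift matrices. We do not obtain the capacity for arbitrary channel matrices, or a constant-gap result for the Gaussian XX network.
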